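# General Strong Polarization by Repeated Squaring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Błasiok, Guruswami, Nakkiran, Rudra and Sudan proved that the Arıkan martingale of every mixing matrix over a prime field polarizes strongly. The associated polar codes therefore come within $\varepsilon$ of capacity at block length $\mathrm{poly}(1/\varepsilon)$, with root-exponentially small error probability.

We give a short proof of this theorem. One child of every source squares its Bhattacharyya parameter, and another squares its Fourier parameter. Over a prime field these parameters cannot both be close to $1$. Squaring the smaller one a bounded number of times drives the entropy sharply toward $0$ or $1$, whatever its starting value. A single concave potential turns this fact into doubly exponential polarization at both ends. The proof needs no entropy inequality for sums of random variables, no separate treatment of intermediate entropies, and no bootstrapping phase.

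## 1 Introduction

Arıkan's polar codes [Ari09] achieve the capacity of symmetric channels with $O(n\log n)$ encoding and decoding. For his $2\times2$ kernel, the block length needed to come within $\varepsilon$ of capacity was later shown to be polynomial in $1/\varepsilon$ [GX15, HAU14, GV15]. For larger kernels, convergence to capacity was first established only in the limit [KSU10, MT14]. Błasiok, Guruswami, Nakkiran, Rudra and Sudan [BGNRS] then proved polynomial convergence for every kernel over a prime field that polarizes at all.

The purpose of this paper is to give a simpler proof of their theorem. We first recall the objects involved and state the results.

### 1.1 Polarization of the Arıkan martingale

Throughout, $q$ is prime. A *source* $W$ is the joint law of a pair $(U,Y)$ with $U\in\mathbb F_q$ and $Y$ discrete. Its normalized entropy is $h(W)=H(U\mid Y)/\ln q\in[0,1]$. A channel defines a source by taking $U$ to be a uniform input and $Y$ the output.

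**Definition 1.1 (Mixing matrix).** An invertible matrix $M\in\mathbb F_q^{k\times k}$ is *mixing* if no reordering of its rows is upper triangular.

Take independent copies $(U_1,Y_1),\dots,(U_k,Y_k)$ of $W$ and put $\mathbf V=\mathbf UM$. The $j$-th *child* $W^{(j)}$ of $W$ is the law of $\big(V_j,(\mathbf V_{<j},\mathbf Y)\big)$. Since $M$ is invertible, the chain rule gives
$$\frac1k\sum_{j=1}^k h(W^{(j)})=h(W).\tag{1}$$

**Definition 1.2 (Arıkan martingale).** Let $j_1,j_2,\dots$ be independent and uniform in $[k]$. Put $W_0=W$, $W_t=W_{t-1}^{(j_t)}$ and $X_t=h(W_t)$.

By (1), $X_t$ is a martingale. Appendix A checks that it is the martingale defined in [BGNRS].

**Definition 1.3 (Strong polarization).** A $[0,1]$-martingale is *strongly polarizing* if, for every $\gamma\in(0,1)$, the probability of $\gamma^t<X_t<1-\gamma^t$ is $O(e^{-ct})$ for some $c>0$. It has *$\Lambda$-exponentially strong polarization* if the same holds for the event $2^{-2^{\Lambda t}}<X_t<1-\gamma^t$.

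### 1.2 Results: strong polarization of all mixing matrices

**Theorem 1.4 (Main theorem).** *For every prime $q$ and every $k\ge2$ there is $\rho\in(0,1)$ such that, for every mixing $M\in\mathbb F_q^{k\times k}$, every source and every $t\ge0$,*
$$\Pr\Big[\min\{X_t,1-X_t\}>\exp(2-\rho^{-t})\Big]\le\rho^{t/2}.$$

The threshold $\exp(2-\rho^{-t})$ is eventually below every $\gamma^t$. So the martingale polarizes strongly, and $\Lambda$-exponentially strongly for every $0<\Lambda<\log_2(1/\rho)$.

### 1.3 Implications for polar codes

The standard passage from martingales to codes gives Theorem 1.18 of [BGNRS], which contains their Theorem 1.17. Rates and capacities are measured in $q$-ary symbols.

**Theorem 1.5 (Polynomial convergence to capacity).** *For every mixing $M\in\mathbb F_q^{k\times k}$ and every symmetric memoryless channel over $\mathbb F_q$, there are $\beta>0$ and a polynomial $P$ with the following property. For all $\varepsilon>0$ and $n=k^t\ge P(1/\varepsilon)$, some affine code generated by rows of $(M^{-1})^{\otimes t}$ has rate within $\varepsilon$ of capacity, encoding and decoding time $O(n\log n)$, and failure probability at most $\exp(-n^\beta)$.*

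### 1.4 Additional results

The next two theorems are not used in proving the two above. They recover the refinements in [BGNRS].

Let $g_1,\dots,g_k$ be the rows of $M^{-1}$, and let $d_j$ be the least Hamming weight in $g_j+\operatorname{span}(g_{j+1},\dots,g_k)$. The *exponent* of $M$ [KSU10] is $E(M)=\frac1k\sum_j\log_k d_j$.

**Theorem 1.6 (Nearly optimal error probability; cf. [BGNRS, Theorems 1.19, 1.20]).**

1. *If $M$ is mixing, its Arıkan martingales have $\Lambda$-exponentially strong polarization for all $0<\Lambda<E(M)\log_2k$, and Theorem 1.5 holds with every $\beta<E(M)$.*
2. *For every $\beta<1$, some mixing matrix over $\mathbb F_q$ has $E(M)>\beta$.*
3. *Let $M$ be invertible and $\beta>0$. Suppose that on every $q$-ary symmetric channel, for every $\varepsilon>0$ and all large $n=k^s$, rows of $(M^{-1})^{\otimes s}$ generate an affine code within $\varepsilon$ of capacity with failure probability at most $\exp(-n^\beta)$. Then the conclusion of Theorem 1.5 holds for $M$, on every symmetric channel, with every $\beta'<\beta$.*

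A $[0,1]$-martingale is *locally polarizing* [BGNRS] if it satisfies two conditions.

- For each $\tau>0$ there is $\theta>0$ such that $\mathbb E[(X_{t+1}-X_t)^2\mid X_t]\ge\theta$ whenever $\tau<X_t<1-\tau$.
- There is $\alpha>0$ such that each $c<\infty$ admits $\tau>0$ with $\Pr[X_{t+1}\le X_t/c\mid X_t]\ge\alpha$ whenever $X_t\le\tau$, and likewise for $1-X_t$.

**Theorem 1.7 (Local to global; [BGNRS, Theorems 1.7, 1.9]).** *A locally polarizing martingale is strongly polarizing. Suppose also that $\Pr[X_{t+1}\le X_t^b\mid X_t]\ge\eta$ whenever $X_t$ is below some positive constant, where $b>1$. Then it has $\Lambda$-exponentially strong polarization for all $0<\Lambda<\eta\log_2b$.*

### 1.5 Comparison with previous analyses

**The proof of [BGNRS].** That proof verifies local polarization through three entropy inequalities for sums, one of them quoted from [Şaş12]. It then passes to global polarization in two phases, using Doob's inequality and concentration bounds. Exponential polarization requires a further analysis of $M^{\otimes2}$ and a second local-to-global argument, first given in [BGS18]. Our Sections 3–5 replace all of these steps. We bypass the intermediate statements that the one-step and two-step martingales polarize locally, and do not reprove them.

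**Other analyses of general kernels.** The closest other work is Wang's dissertation [Wan21, Chapter 5], which treats kernels over all finite fields. Its framework combines a contraction estimate for a concave function of the entropy with separate recursions for Bhattacharyya and Fourier parameters near the two ends. Here the recursions supply the contraction as well.

**Borrowed ingredients.** The squaring of the Bhattacharyya parameter, and its use to exclude limits other than $0$ and $1$, are due to Arıkan [Ari09]. Its $q$-ary versions appear in [ŞTA09, MT14]. The Fourier parameter comes from Mori and Tanaka [MT14], and Wang and Duursma [WD21] use the two parameters as a dual pair. Our comparisons with entropy are crude forms of bounds in those papers. Locating two special columns of a mixing matrix parallels [BGNRS, Section 5.4]. Concave potentials such as $\sqrt{x(1-x)}$ were used in [GX15, HAU14, MHU16].

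**What is different here.** There are two new steps. First, by looking a bounded number of steps ahead, we get one inequality (Proposition 4.1) that is valid at every entropy. Second, our potential vanishes only logarithmically at the endpoints. Its geometric decay is therefore already doubly exponential polarization.

**Limitations.** Like [BGNRS], we treat prime fields and obtain poor constants. For $q=2$ the proof gives $\rho=(1-k^{-6}/8)^{1/6}$. Primality is needed only for Lemma 4.2(c).

### 1.6 Organization of the rest of this paper

Section 2 fixes notation. Sections 3–5 contain the whole proof of Theorem 1.4. Section 6 proves Theorem 1.6. Appendix A derives Theorem 1.5, and Appendix B proves Theorem 1.7.

## 2 Preliminaries and Notation

We write $\mu(x)=\min\{x,1-x\}$ and $\omega=e^{2\pi i/q}$. Entropies use natural logarithms. For a distribution $p$ on $\mathbb F_q$ and $a\in\mathbb F_q$, put
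$$z_a(p)=\sum_u\sqrt{p(u)p(u+a)},\qquad s_a(p)=\Big|\sum_u p(u)\,\omega^{au}\Big|.$$
Both lie in $[0,1]$, and both equal $1$ when $a=0$.

For a source $W$, let $p_Y$ be the law of $U$ given $Y$. Put $Z_a(W)=\mathbb E\,z_a(p_Y)$ and $S_a(W)=\mathbb E\,s_a(p_Y)$. The *Bhattacharyya* and *Fourier parameters* of $W$ are
$$Z(W)=\max_{a\ne0}Z_a(W),\qquad S(W)=\max_{a\ne0}S_a(W).$$

We use Pinsker's inequality in the form $\big(\sum_u|p(u)-1/q|\big)^2\le2(\ln q-H(p))$. We also need one elementary fact.

**Lemma 2.1.** *If $A\ge0$ is a random variable with $\mathbb EA\le a$ and $\Pr[A\le a/4]\ge\alpha$, then $\mathbb E\sqrt A\le(1-\alpha/8)\sqrt a$.*

*Proof.* The case $a=0$ is trivial, so scale to $a=1$. Take expectations in $2\sqrt A=1+A-(1-\sqrt A)^2$. The square is at least $1/4$ with probability at least $\alpha$, so $2\,\mathbb E\sqrt A\le2-\alpha/4$. ∎

## 3 From squaring to global polarization

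We first show that one condition on a martingale implies the bound in Theorem 1.4.

**Lemma 3.1.** *Let $X_t$ be a $[0,1]$-martingale with filtration $\mathcal F_t$. Suppose there are an integer $r\ge1$ and $\alpha\in(0,1]$ such that, for all $t$,*
$$\Pr\big[\mu(X_{t+r})\le e^{-6}\mu(X_t)^4\ \big|\ \mathcal F_t\big]\ge\alpha .\tag{2}$$
*Then $\Pr[\mu(X_t)>\exp(2-\rho^{-t})]\le\rho^{t/2}$ for all $t$, where $\rho=(1-\alpha/8)^{1/r}$.*

*Proof.* Define
$$\psi(x)=\frac1{2-\ln\mu(x)},\qquad\psi(0)=\psi(1)=0 .$$
The function $g(x)=1/(2-\ln x)$ is increasing on $(0,1]$, and it is concave because $g''(x)=\ln x/\big(x^2(2-\ln x)^3\big)\le0$. Hence $\psi(x)=\min\{g(x),g(1-x)\}$ is concave, and $\psi(X_t)$ is a supermartingale with values in $[0,1/2]$.

On the event in (2), the denominator of $\psi$ is multiplied by at least $4$, so $\psi(X_{t+r})\le\psi(X_t)/4$. By Lemma 2.1,
$$\mathbb E\Big[\sqrt{\psi(X_{t+r})}\ \Big|\ \mathcal F_t\Big]\le\rho^r\sqrt{\psi(X_t)} .$$
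Since $\sqrt\psi$ is also concave, $\mathbb E\sqrt{\psi(X_t)}$ is nonincreasing in $t$. Using $\rho^r\ge7/8$, we get
$$\mathbb E\sqrt{\psi(X_t)}\le\rho^{r\lfloor t/r\rfloor}/\sqrt2\le\rho^t .$$
Markov's inequality gives $\Pr[\psi(X_t)>\rho^t]\le\rho^{t/2}$, and $\psi(X_t)>\rho^t$ is the event in the statement. ∎

## 4 Squaring in the Arıkan martingale

We now verify (2). A *descendant of depth $r$* is a source obtained by passing to a child $r$ times.

**Proposition 4.1.** *There is $r=r(q)$ such that, for every mixing $M$, every source $W$ has a descendant $W'$ of depth $r$ with $\mu(h(W'))\le e^{-6}\mu(h(W))^4$.*

### 4.1 Two lemmas and the proof of Theorem 1.4

The first lemma does not involve $M$. Its proof is in Section 5.

**Lemma 4.2 (Comparison).** *The parameters $h,Z,S$ of any source satisfy*

- (a) $h\le qZ$ and $1-h\le qS$;
- (b) $Z^2\le q^2h$ and $S^2\le q^2(1-h)$;
- (c) $Z^2+4S^2/q^2\le1$.

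**Lemma 4.3 (Squaring).** *If $M$ is mixing, every source $W$ has a child with Fourier parameter at most $S(W)^2$, and a child with Bhattacharyya parameter at most $Z(W)^2$.*

*Proof of Proposition 4.1.* Let $m=\min\{Z(W),S(W)\}$ and $\mu=\mu(h(W))$. By (b), $m^2\le q^2\mu$. By (c), $m\le\theta:=(1+4/q^2)^{-1/2}<1$.

Apply Lemma 4.3 $r\ge3$ times, always to the parameter that was smaller for $W$. In the resulting descendant $W'$, that parameter is at most $m^{2^r}$. By (a),
$$\mu(h(W'))\le q\,m^{2^r}=q\,m^{2^r-8}(m^2)^4\le q^9\theta^{2^r-8}\mu^4 .$$
Choose $r$ with $q^9\theta^{2^r-8}\le e^{-6}$. ∎

*Proof of Theorem 1.4.* Given $j_1,\dots,j_t$, the next $r$ indices lead from $W_t$ to the descendant in Proposition 4.1 with probability at least $k^{-r}$. So (2) holds with $\alpha=k^{-r}$, and Lemma 3.1 applies. ∎

### 4.2 Squaring for $k\times k$ mixing matrices

*Proof of Lemma 4.3.* Call $j\in\{0,\dots,k\}$ a *cut* if the first $j$ columns of $M$ vanish outside some set $I_j$ of $j$ rows. These columns are independent, so their restriction $N_j$ to $I_j$ is invertible. Thus at a cut, $\mathbf V_{\le j}=\mathbf U_{I_j}N_j$ and $\mathbf U_{I_j}$ determine each other.

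Both $0$ and $k$ are cuts. If every $j$ were a cut, the sets $I_j$ would be nested, and listing the rows in order of appearance would make $M$ upper triangular. So somewhere a cut is followed by a non-cut, and somewhere a non-cut is followed by a cut. Fix $a\ne0$.

*Suppose $j-1$ is a cut and $j$ is not.* Put $I=I_{j-1}$. At least two entries $M_{ij}$ with $i\notin I$ are nonzero, since otherwise $j$ would be a cut. Conditioning on $(\mathbf V_{<j},\mathbf Y)$ is the same as conditioning on $(\mathbf U_I,\mathbf Y)$. Under this conditioning, $V_j$ is a constant plus $\sum_{i\notin I}M_{ij}U_i$, and these $U_i$ are independent with laws $p_{Y_i}$. Fourier coefficients multiply under independent sums, and the $Y_i$ are independent. Hence
$$S_a(W^{(j)})=\prod_{i\notin I}S_{aM_{ij}}(W)\le S(W)^2 .$$

*Suppose $j$ is a cut and $j-1$ is not.* Put $I=I_j$, and let $w\in\mathbb F_q^I$ solve $wN_j=(0,\dots,0,1)$. Then $w$ has at least two nonzero entries. Indeed, if $w_i$ were the only one, row $i$ would vanish in the first $j-1$ columns, and $j-1$ would be a cut.

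Adding $a$ to $V_j$ while fixing $\mathbf V_{<j}$ is the same as adding $aw$ to $\mathbf U_I$. Writing $Q$ for the joint law of $(\mathbf U_I,\mathbf Y)$, which is a product over coordinates, we get
$$Z_a(W^{(j)})=\sum_{\mathbf u,\mathbf y}\sqrt{Q(\mathbf u,\mathbf y)\,Q(\mathbf u+aw,\mathbf y)}=\prod_{i\in I}Z_{aw_i}(W)\le Z(W)^2 .$$

In each case, take the maximum over $a\neq0$. ∎

## 5 Proof of the Comparison Lemma

*Proof of Lemma 4.2.* We prove each bound for a single distribution $p$ with entropy $H$. We then average over $p=p_Y$, using $(\mathbb E\xi)^2\le\mathbb E\xi^2$ for the squared terms.

(a) Jensen's inequality and $\ln(1+x)\le x$ give
$$H=2\sum_up(u)\ln p(u)^{-1/2}\le\ln\Big(\sum_u\sqrt{p(u)}\Big)^2=\ln\sum_az_a\le\sum_{a\ne0}z_a .$$
The same two facts and Parseval's identity give
$$\ln q-H=\sum_up(u)\ln\big(qp(u)\big)\le\ln\Big(q\sum_up(u)^2\Big)=\ln\sum_as_a^2\le\sum_{a\ne0}s_a .$$
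Now average and use $q-1\le q\ln q$.

(b) Let $a\ne0$. Then $p(u+a)\le1-p(u)\le\ln(1/p(u))$, so Cauchy–Schwarz gives
$$z_a^2\le q\sum_up(u)p(u+a)\le qH .$$
Since $\sum_u\omega^{au}=0$, we have $s_a\le\sum_u|p(u)-1/q|$. By Pinsker's inequality, $s_a^2\le2(\ln q-H)$. Now average and use $2\ln q\le q\ln q\le q^2$.

(c) Let $a,b\ne0$. As $q$ is prime, $\omega^{ab}\ne1$, so $|1-\omega^{ab}|\ge2\sin(\pi/q)\ge4/q$. Therefore
$$\frac4q\,s_b\le\Big|\sum_u\big(p(u)-p(u+a)\big)\omega^{bu}\Big|\le\sum_u|p(u)-p(u+a)|\le\sqrt{(2-2z_a)(2+2z_a)} .$$
The last step factors each difference as $\big(\sqrt{p(u)}-\sqrt{p(u+a)}\big)\big(\sqrt{p(u)}+\sqrt{p(u+a)}\big)$ and applies Cauchy–Schwarz. Squaring gives $z_a^2+4s_b^2/q^2\le1$. Average, and then maximize over $a$ and $b$. ∎

This completes the proof of Theorem 1.4.

## 6 Nearly optimal decoding error probabilities

Part 1 of Theorem 1.6 follows by inserting Theorem 1.4 into the usual analysis of the exponent [AT09, KSU10, MT14]. We absorb constants as in Tal [Tal17]. Parts 2 and 3 follow the strategy of [BGNRS, Section 8].

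*Proof of Theorem 1.6.* **Part 1.** Let $C_j=\operatorname{span}(g_{j+1},\dots,g_k)$, and let $Q$ be the joint law of $(\mathbf U,\mathbf Y)$. Specifying $\mathbf V_{\le j}$ specifies the coset of $C_j$ containing $\mathbf U$. Adding $a\ne0$ to $V_j$ translates this coset by $ag_j$. Subadditivity of the square root gives
$$Z_a(W^{(j)})\le\sum_{c\in ag_j+C_j}\ \sum_{\mathbf u,\mathbf y}\sqrt{Q(\mathbf u,\mathbf y)Q(\mathbf u+c,\mathbf y)}=\sum_{c\in ag_j+C_j}\prod_iZ_{c_i}(W)\le q^kZ(W)^{d_j}.$$

Fix $0<\beta_1<E(M)$, and choose $\varepsilon\in(0,1)$ with $(1-\varepsilon)\big(E(M)+\log_k(1-\varepsilon)\big)>\beta_1$. By Lemma 4.2(b), there is a positive $\tau<1/(k+1)$ such that $h(W)\le\tau$ implies $Z(W)\le q^{-k/\varepsilon}$. For such $W$ we have
$$Z(W^{(j)})\le Z(W)^{(1-\varepsilon)d_j}\qquad\text{and}\qquad\ln(1/Z(W))\ge1 .$$

Put $s=\lceil\varepsilon t\rceil$. By Theorem 1.4 and a union bound, $\mu(X_i)\le\tau$ for all $s\le i\le t$, except with probability $e^{-\Omega(t)}$. By (1), one step multiplies $X_i$ or $1-X_i$ by at most $k$, so the martingale cannot switch ends during this interval. If also $X_t\le1/2$, it follows that
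$$\ln(1/Z(W_t))\ge\prod_{i=s+1}^t(1-\varepsilon)d_{j_i}.$$
By Hoeffding's inequality applied to its logarithm, the product is at least $k^{\beta_1t}$ except with probability $e^{-\Omega(t)}$. Lemma 4.2(a) now gives
$$\Pr\big[q\exp(-k^{\beta_1t})<X_t\le1/2\big]\le e^{-\Omega(t)} .$$
Theorem 1.4 covers $X_t>1/2$, which proves the claim about polarization. Lemma A.1, with $\beta_1\in(\beta,E(M))$, gives the codes.

**Part 2.** Suppose the last rows of an invertible $K\times K$ matrix $G$ span a code of dimension at least $(1-\varepsilon)K$ and distance $D\ge2$. Then
$$G^{-1}\text{ is mixing and }E(G^{-1})\ge(1-\varepsilon)\log_KD .\tag{3}$$
The bound is immediate from the definition of $E$. For mixing, note that an invertible non-mixing matrix has a row proportional to $(0,\dots,0,1)$, so the last row of its inverse has weight $1$.

For fixed $\varepsilon$, the Gilbert–Varshamov bound supplies such codes with $D=\Omega(K)$. Take $\varepsilon$ small and then $K$ large.

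**Part 3.** Fix $\beta'<\beta''<\beta$ and $\varepsilon>0$ with $(1-\varepsilon)\beta>\beta''$. Consider the channel that replaces each symbol by a uniform one with probability $\nu>0$. For small $\nu$ and large $K=k^s$, the hypothesis gives a code of rate at least $1-\varepsilon$ with failure probability at most $\exp(-K^\beta)$.

Let $D$ be its distance. With probability $\nu^D$, the channel randomizes the whole support of a fixed minimum-weight difference of codewords. Decoding a uniform message then fails with probability at least $1/2$. Hence $D=\Omega(K^\beta)$.

Reorder the rows of $(M^{-1})^{\otimes s}$ so that the generators of this code come last, and call the result $G$. For large $K$, (3) gives $E(G^{-1})>\beta''$. Apply Part 1 to $G^{-1}$, noting that rows of $G^{\otimes m}$ are rows of $(M^{-1})^{\otimes sm}$.

For $t=sm+u$ with $0\le u<s$, take the direct sum of $k^u$ copies of the resulting code. It is generated by rows of $(M^{-1})^{\otimes t}$. Its failure probability is at most $k^u\exp(-(n/k^u)^{\beta''})$, which is at most $\exp(-n^{\beta'})$ for large $n$. ∎

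## References

- [Ari09] E. Arıkan. Channel polarization: A method for constructing capacity-achieving codes for symmetric binary-input memoryless channels. *IEEE Trans. Inf. Theory*, 2009.
- [AT09] E. Arıkan and E. Telatar. On the rate of channel polarization. arXiv:0807.3806.
- [BGNRS] J. Błasiok, V. Guruswami, P. Nakkiran, A. Rudra and M. Sudan. General strong polarization. *J. ACM*, 2022; preliminary version in STOC 2018. Numbering refers to the full version.
- [BGS18] J. Błasiok, V. Guruswami and M. Sudan. Polar codes with exponentially small error at finite block length. arXiv:1810.04298.
- [GV15] V. Guruswami and A. Velingker. An entropy sumset inequality and polynomially fast convergence to Shannon capacity over all alphabets. arXiv:1411.6993.
- [GX15] V. Guruswami and P. Xia. Polar codes: Speed of polarization and polynomial gap to capacity. arXiv:1304.4321.
- [HAU14] S. H. Hassani, K. Alishahi and R. Urbanke. Finite-length scaling for polar codes. *IEEE Trans. Inf. Theory*, 2014.
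- [KSU10] S. B. Korada, E. Şaşoğlu and R. Urbanke. Polar codes: Characterization of exponent, bounds, and constructions. *IEEE Trans. Inf. Theory*, 2010.
- [MHU16] M. Mondelli, S. H. Hassani and R. Urbanke. Unified scaling of polar codes: Error exponent, scaling exponent, moderate deviations, and error floors. arXiv:1501.02444.
- [MT14] R. Mori and T. Tanaka. Source and channel polarization over finite fields and Reed–Solomon matrices. arXiv:1211.5264.
- [Şaş12] E. Şaşoğlu. Polarization and polar codes. *Found. Trends Commun. Inf. Theory*, 2012.
- [ŞTA09] E. Şaşoğlu, E. Telatar and E. Arıkan. Polarization for arbitrary discrete memoryless channels. *IEEE Information Theory Workshop*, 2009.
- [Tal17] I. Tal. A simple proof of fast polarization. arXiv:1704.07179.
- [Wan21] H.-P. Wang. *Complexity and Second Moment of the Mathematical Theory of Communication*. PhD thesis, 2021. arXiv:2107.06420.
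- [WD21] H.-P. Wang and I. Duursma. Polar codes' simplicity, random codes' durability. arXiv:1912.08995.

## A Codes from Polarization

This reduction is Arıkan's [Ari09], and we include it for completeness. A symmetric channel with source $W$ has capacity $1-h(W)$. As in [BGNRS], time counts operations on floating-point numbers with $O(\log n)$ bits.

**Lemma A.1.** *Let $W$ come from a symmetric channel, let $n=k^t$, and suppose $\Pr[\delta<X_t<1-\delta']\le\eta$. Then some affine code generated by rows of $(M^{-1})^{\otimes t}$ has rate at least $1-h(W)-\delta'-\eta$, encoding and decoding time $O(n\log n)$, and failure probability at most $3n\delta\ln q$.*

*Proof.* Take $n$ independent copies $(\mathbf U,\mathbf Y)$ of $W$. Put $\mathbf V=\mathbf UM^{\otimes t}$, and order its index set $[k]^t$ lexicographically. The descendant indexed by $\mathbf j=(j_1,\dots,j_t)$ is the law of $\big(V_{\mathbf j},(\mathbf V_{\prec\mathbf j},\mathbf Y)\big)$, up to relabeling the side information.

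This follows by induction on $t$. The vector at depth $t+1$ is formed from $k$ independent copies at depth $t$, with block $\mathbf j$ equal to $(V^1_{\mathbf j},\dots,V^k_{\mathbf j})M$. Since $M$ is invertible, the earlier blocks carry exactly the information in $\mathbf V^1_{\prec\mathbf j},\dots,\mathbf V^k_{\prec\mathbf j}$. In particular, Definition 1.2 agrees with [BGNRS, Definition 4.1].

*Rate.* Let $A$ be the set of indices whose descendants have $h\le\delta$. Since $\mathbb EX_t=h(W)$, we have $\Pr[X_t\ge1-\delta']\le h(W)+\delta'$. Thus $|A|/n\ge1-h(W)-\delta'-\eta$. Place a uniform message in $\mathbf V_A$, freeze the other coordinates to uniform values known to the decoder, and send $\mathbf V(M^{-1})^{\otimes t}$.

*Failure probability.* Decode the coordinates in order. At each index in $A$, choose a value whose posterior probability, given $\mathbf Y$ and the earlier values, is at least half the maximum.

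For a posterior $p$ with maximum $p^*$, this choice errs with probability at most $3(1-p^*)$. Indeed, either it is a most likely value, or $p^*\le2/3$. Also $1-p^*\le\ln(1/p^*)\le H(p)$. So the first error occurs at a given index with probability at most $3\delta\ln q$. Sum over the indices, and fix frozen values that do at least as well as the average.

*Time.* Arrange $\mathbf U$ as a $k\times k^{t-1}$ array and apply $M$ to each column, obtaining rows $B_1,\dots,B_k$. Then $\mathbf V_{(j,\cdot)}=B_jM^{\otimes(t-1)}$. Given $\mathbf Y$ and $B_1,\dots,B_{j-1}$, the entries of $B_j$ are independent. Each of their unnormalized posterior probabilities is a sum of at most $q^k$ products of $k$ numbers from the previous level. So the rows can be decoded in turn by $k$ recursive calls, and $T(n)=kT(n/k)+O(n)$. Encoding obeys the same recurrence.

Only sums and products of nonnegative numbers occur. With $\ell$-bit precision, each level multiplies the error in their logarithms by at most $k$ and adds $O(2^{-\ell})$. The final error is $O(n2^{-\ell})$, and all nonzero numbers lie between $e^{-O(n)}$ and $e^{O(n)}$. Hence $O(\log n)$ bits give the required factor-two accuracy. ∎

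For an arbitrary source, storing the coordinates of $\mathbf V$ outside $A$ gives a source code of rate at most $h(W)+\delta'+\eta$, with the same decoder and error bound.

*Proof of Theorem 1.5.* Put $\beta=\frac12\log_k(1/\rho)$, so that $\rho^{-t}=n^{2\beta}$. By Theorem 1.4, Lemma A.1 applies with $\delta=\delta'=\exp(2-n^{2\beta})$ and $\eta=n^{-\beta}$. For large $n$, the gap to capacity is at most $2n^{-\beta}$ and the failure probability is at most $\exp(-n^\beta)$. ∎

## B Local to global polarization

Lemma 2.1 also gives a short proof of the abstract theorems of [BGNRS]. The first step uses the potential of [GX15].

*Proof of Theorem 1.7.* **Mild polarization.** Put $A_t=X_t(1-X_t)$, so that
$$\mathbb E[A_{t+1}\mid X_t]=A_t-\mathbb E[(X_{t+1}-X_t)^2\mid X_t].$$
Take $\tau\le1/2$ corresponding to $c=8$, and a corresponding $\theta<1/4$. If $\mu(X_t)>\tau$, then $\mathbb E[A_{t+1}\mid X_t]\le(1-4\theta)A_t$. Otherwise $A_{t+1}\le A_t/4$ with conditional probability at least $\alpha$.

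Jensen's inequality in the first case and Lemma 2.1 in the second give $\mathbb E\sqrt{A_t}\le\lambda^t$, where $\lambda=\max\{\sqrt{1-4\theta},\,1-\alpha/8\}<1$. In particular, $\mathbb E\,\mu(X_t)\le2\lambda^t$.

Now let $f\ge0$ be bounded and let $\lambda<\kappa<1$. Summing a geometric series shows that
$$\mathbb E[f(X_{t+1})\mid X_t]\le\kappa f(X_t)+O(\mu(X_t))\quad\text{implies}\quad\mathbb Ef(X_t)=O(\kappa^t).\tag{4}$$
Since $f$ is bounded, the hypothesis only needs checking when $\mu(X_t)$ is small.

**Strong polarization.** Take $f=\mu^a$ with $0<a\le1/2$, and choose $c$ with $c^{-a}\le\alpha/4$. For small $X_t=x$, split according to whether $X_{t+1}\le x/c$. Hölder's inequality on the complementary event gives
$$\mathbb E[X_{t+1}^a\mid X_t=x]\le\big(c^{-a}+(1-\alpha)^{1-a}\big)x^a\le(1-\alpha/4)\,x^a .$$
The upper end is symmetric. So (4) applies with a fixed $\kappa\in(\lambda,1)$ that does not depend on $a$. By Markov's inequality, $\Pr[\mu(X_t)>\gamma^t]=O((\kappa\gamma^{-a})^t)$. This decays exponentially when $a$ is small.

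**Exponentially strong polarization.** For $0<a\le1$, take $f(x)=(\ln(1/x))^{-a}$ on $(0,1/2]$ and $f=0$ elsewhere. Then $f\le2$. When $X_t=x$ is near $1$, Markov's inequality gives $\mathbb E[f(X_{t+1})\mid X_t=x]\le4(1-x)$.

When $x$ is near $0$, it gives $X_{t+1}\le x^{1-\varepsilon}$ except with probability at most $x^\varepsilon$. Hence, for any fixed $\varepsilon\in(0,1)$ and small $x$,
$$\mathbb E[f(X_{t+1})\mid X_t=x]\le\big(\eta b^{-a}+(1-\eta)(1-\varepsilon)^{-a}\big)f(x)+2x^\varepsilon .$$
Since $x^\varepsilon=o(f(x))$ and $\varepsilon$ is arbitrary, (4) applies to every $\kappa<1$ that exceeds both $\lambda$ and $\kappa_a=1-\eta+\eta b^{-a}$. For small $a$ we have $\kappa_a>\lambda$ and
$$\kappa_a2^{a\Lambda}=1-a(\eta\log_2b-\Lambda)\ln2+O(a^2)<1 .$$
Choose $\kappa>\kappa_a$ with $\kappa2^{a\Lambda}<1$. By Markov's inequality,
$$\Pr\big[2^{-2^{\Lambda t}}<X_t\le1/2\big]=O\big((\kappa2^{a\Lambda})^t\big).$$
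Strong polarization covers $X_t>1/2$. ∎
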